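\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\sm}{\setminus}
\def\dd{\hbox{-}}
\newcommand{\step}[2]{\medskip\noindent\emph{(#1) #2}\par\smallskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{The maximum number of minimal separators in\\ (theta, pyramid, prism, turtle)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrishami, Chudnovsky, Dibek, Thomass\'e, Trotignon and Vu\v{s}kovi\'c proved that an $n$-vertex graph with no induced theta, pyramid, prism, or turtle has at most $n^{18}$ minimal separators. We show that for $n\geq 4$ the maximum is exactly $n(n-3)/2$, and that for $n\geq 5$ only the cycle attains it. We also find the maximum for each value of the clique number. The same authors conjectured a polynomial bound for graphs with no $k$-creature, and Gartland and Lokshtanov refuted this for $k=100$. We decide the conjecture for every $k$: it is true for $k\leq 4$ and false for $k\geq 5$.
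\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Given a set $S$ of vertices of a graph $G$, a component $A$ of $G\sm S$ is \emph{full} if $N(A)=S$, and $S$ is a \emph{minimal separator} if it has at least two full components. We write $s(G)$ for the number of minimal separators of $G$. A class of graphs is \emph{tame} if $s(G)$ is bounded by a polynomial in $|V(G)|$ for its members $G$.

Tame classes matter because of the theory of potential maximal cliques of Bouchitt\'e and Todinca \cite{BT1,BT2}. It yields polynomial-time algorithms, in every tame class, for \textsc{maximum weight independent set} (\textsc{MWIS}), \textsc{feedback vertex set}, and many related problems \cite{FTV}. The running times depend directly on the bound for $s(G)$. We study the class $\C$ of graphs that contain none of the following as an induced subgraph.
\begin{itemize}
\itemsep0em
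\item A \emph{theta} is formed by two non-adjacent vertices and three paths between them whose interiors are pairwise anticomplete.
\item A \emph{pyramid} is formed by a triangle, a further vertex $a$, and three paths that join $a$ to the three vertices of the triangle, share only $a$, and pairwise induce holes.
\item A \emph{prism} is formed by two disjoint triangles and three disjoint paths between them that pairwise induce holes.
\item A \emph{turtle} is formed by a hole, partitioned into two paths $P_1,P_2$, and two further adjacent vertices $x_1,x_2$, where $x_i$ has at least three neighbors in the hole, all of them in $P_i$.
\end{itemize}

Chudnovsky, Thomass\'e, Trotignon and Vu\v{s}kovi\'c \cite{CTTV} conjectured that $\C$ is tame. They proved the bound $O(n^8)$ for a subclass of $\C$ that includes the (pyramid, even hole)-free graphs, and remarked that the best lower bound they knew was quadratic. Their conjecture was proved by Abrishami, Chudnovsky, Dibek, Thomass\'e, Trotignon and Vu\v{s}kovi\'c.

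\begin{theorem}[\cite{ACDTTV}]\label{thm:old}
Every $n$-vertex graph in $\C$ has at most $n^{18}$ minimal separators.
\end{theorem}

As far as we know, neither exponent has been lowered since. Our main result is the exact bound.

\begin{theorem}\label{thm:main}
If $G\in\C$ has $n\geq 4$ vertices, then $s(G)\leq n(n-3)/2$. The $n$-vertex cycle attains this bound, and for $n\geq 5$ no other graph in $\C$ does.
\end{theorem}

We deduce it from a bound that takes the clique number into account.

\begin{theorem}\label{thm:omega}
If $G\in\C$ has $n$ vertices and a clique of size $\omega$, then $s(G)\leq\binom{n-\omega+1}{2}$. This is best possible whenever $3\leq\omega\leq n-2$.
\end{theorem}

Thetas, prisms and turtles all contain even holes, so we obtain the following, which closes the gap left in \cite{CTTV}.

\begin{corollary}
A (pyramid, even hole)-free graph with $n\geq4$ vertices has at most $n(n-3)/2$ minimal separators. Odd cycles attain this bound.
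\end{corollary}

The algorithms improve accordingly. Let $G\in\C$ have $n$ vertices and $m$ edges, and put $s=s(G)$. The algorithm of \cite{BBC} lists the minimal separators in time $O(n^3s)=O(n^5)$. By \cite{BT2}, the number of potential maximal cliques is $p=O(ns^2)=O(n^5)$, and they can be listed in time $O(n^2ms^2)$. From this list, \textsc{MWIS} can be solved in time $O(n^5mp)$ \cite{LVV}. The total is $O(n^{12})$, where \cite{ACDTTV} obtains $O(n^{44})$.

We also ask how far the hypothesis of Theorem~\ref{thm:old} can be weakened. A \emph{$k$-creature} in $G$ is a tuple $(A,X,Y,B)$ of disjoint vertex sets, with $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$, such that
\begin{enumerate}[(i)]
\itemsep0em
\item $A$ and $B$ are connected,
\item every vertex of $X$ has a neighbor in $A$, and every vertex of $Y$ has a neighbor in $B$, and
\item the edges between $A\cup X$ and $B\cup Y$ are exactly $x_1y_1,\dots,x_ky_k$.
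\end{enumerate}
Graphs in $\C$ have no $3$-creature \cite[Lemma 4.1]{ACDTTV}, and \cite[Conjecture 1.4]{ACDTTV} asserts that for each $k$ the graphs with no $k$-creature form a tame class. Gartland and Lokshtanov \cite{GL1} gave a counterexample for $k=100$. The later positive results exclude a second structure as well. Gajarsk\'y et al.\ \cite{GJL} proved a polynomial bound when a skinny ladder is excluded as an induced minor, improving a quasi-polynomial bound from \cite{GL1}. Gartland and Lokshtanov \cite{GL2} proved a quasi-polynomial bound when the graphs they call critters are excluded. We determine exactly when no second exclusion is needed.

\begin{theorem}\label{thm:creature}
The class of graphs with no $k$-creature is tame if and only if $k\leq 4$. More precisely:
\begin{enumerate}[(a)]
\itemsep0em
\item every $n$-vertex graph with no $3$-creature has at most $n^5$ minimal separators;
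\item there is a constant $c$ such that every $n$-vertex graph with no $4$-creature has at most $n^c$ minimal separators;
\item for every $m\geq1$, some graph with $4m$ vertices and no $5$-creature has at least $2^m$ minimal separators.
\end{enumerate}
\end{theorem}

We do not know the best exponents in (a) and (b), and we leave open whether the bound of \cite{GL2} can be made polynomial for all $k$.

The idea behind Theorem~\ref{thm:main} is to name a separator by two vertices, much as a separator of a circle graph is named by the two ends of a scanline \cite{Kloks}. Each full component contains a path that dominates the separator. If the component is chosen by a consistent rule, then the two ends of this path determine the separator, except for some collisions caused by clique separators.

The proofs are self-contained. Section~\ref{sec:star} describes how the neighborhood of a vertex separates a hole. Section~\ref{sec:structure} deals with dominating paths, and Section~\ref{sec:count} proves Theorems~\ref{thm:main} and~\ref{thm:omega}. Sections~\ref{sec:four} and~\ref{sec:five}, which are independent of the earlier ones, prove Theorem~\ref{thm:creature}.

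\subsection*{Definitions}

We identify vertex sets with the subgraphs they induce, and a vertex $v$ with $\{v\}$. For a set $X$, $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. We write $N_H(v)$ for $N(v)\cap H$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them, and they \emph{touch} if they are disjoint and some edge joins them. A set $X$ \emph{dominates} $S$ if every vertex of $S$ has a neighbor in $X$. Connected sets are nonempty.

Paths are induced. The interior of a path $P$ is $P^*$, and $aPb$ is its subpath between $a$ and $b$. A \emph{hole} is an induced cycle with at least four vertices. If $H$ is a hole and $w\notin H$, the components of $H\sm N(w)$ are the \emph{gaps} of $w$ in $H$.

\section{Star cutsets and holes}\label{sec:star}

Throughout Sections~\ref{sec:star}--\ref{sec:count}, $G$ is a graph in $\C$. The first lemma is immediate from the absence of thetas and pyramids.

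\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\itemsep0em
\item If $x,y$ are non-adjacent, then no three pairwise anticomplete connected sets all touch both $x$ and $y$.
\item If $H$ is a hole and $w\notin H$, then $N_H(w)$ consists neither of two non-adjacent vertices nor of three vertices spanning exactly one edge.
\end{enumerate}
\end{lemma}

The next lemma is essentially \cite[Lemma 2.9]{ACDTTV}.

\begin{lemma}\label{lem:nested}
Let $H_1,H_2$ be disjoint subpaths of a hole $H$. Let $F$ be a connected set, disjoint from $H$, that touches both $H_1$ and $H_2$. Suppose that each $f\in F$ satisfies $N_H(f)\subseteq H_1$ or $N_H(f)\subseteq H_2$. Then there are $f_1,f_2\in F$ and adjacent vertices $h_1\in H_1$, $h_2\in H_2$ with $N_H(f_i)=\{h_i\}$ for $i=1,2$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a path with ends $f_1,f_2$, that $F^*$ is anticomplete to $H$, and that the ends of $H_i$ are neighbors of $f_i$. If both $H_i$ have at least three vertices and $f_1f_2$ is an edge, then $H\cup F$ is a turtle by Lemma~\ref{lem:basic}(b). Otherwise, delete $H_1^*\cup H_2^*$ from $H\cup F$. What remains is a theta, a pyramid or a prism, unless $H_1$ and $H_2$ are two adjacent single vertices.
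\end{proof}

Let $H$ be a hole and $w\notin H$. A \emph{jump} for $(H,w)$ is a minimal connected set that is disjoint from $H\cup N[w]$ and touches at least two gaps of $w$. Every connected subset of $G\sm N[w]$ that meets two gaps includes a jump.

By minimality, a jump is a path $r_1\dd\cdots\dd r_k$ in which $r_1$ touches a gap $Z_1$ and $r_k$ touches a different gap $Z_2$. If $k\geq2$, then only $r_1$ touches $Z_1$, only $r_k$ touches $Z_2$, and no other gap is touched.

The following is a variant of the star cutset theorems of \cite{CTTV} and \cite[Theorem 2.13]{ACDTTV}. We need a version that applies to every hole and describes the exceptions.

\begin{theorem}\label{thm:jump}
Every jump for $(H,w)$ is a single vertex $z$, and one of the following holds:
\begin{enumerate}[(i)]
\itemsep0em
\item $N_H(w)$ induces two anticomplete edges, and $z$ is adjacent to all four of their ends;
\item $|H|=6$, $N_H(w)$ is an independent set of size three, and $N_H(z)=H\sm N_H(w)$.
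\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=r_1\dd\cdots\dd r_k$ be a jump, with $Z_1,Z_2$ as above. We use induction on $k$. Let $X$ and $Y$ be the two components of $H\sm(Z_1\cup Z_2)$. Let $x_i$ and $y_i$ be the ends of $X$ and $Y$ that touch $Z_i$; they are neighbors of $w$. Let $t_i$ be the neighbor of $x_i$ in $Z_i$. By Lemma~\ref{lem:basic}(b), $|X|+|Y|\geq4$.

\step{1}{If $R$ is anticomplete to $X$ or to $Y$, then $k=1$ and (ii) holds.}

Say $R$ is anticomplete to $X$. Let $Z_i'$ be the shortest subpath of $Z_i$ that starts at $t_i$ and touches $R$. Then $J=X\cup Z_1'\cup R\cup Z_2'$ is a hole. The last vertex of the path $w\dd y_i\dd(Z_i\sm Z_i')$ touches $J$. Let $f_i$ be the first vertex after $w$ on this path that touches $J$; it is anticomplete to $X$.

Apply Lemma~\ref{lem:nested} to $J$, its subpaths $X$ and $J\sm X$, and the path from $w$ to $f_i$. It shows that $X$ is a single vertex $x$, and that $N_J(f_i)$ is $\{t_1\}$ or $\{t_2\}$. Since now $|Y|\geq3$, we have $N_J(f_i)=\{t_i\}$. Thus $Z_i'=\{t_i\}$, and $t_i$ is the only vertex of $Z_i\cup\{y_i\}$ that touches $R$.

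As $H\cup R$ is not a theta, $R$ touches $Y^*$. Let $m$ be the vertex of $Y$ closest to $y_1$ that touches $R$. Let $J'$ be the hole formed by $Z_1$, $y_1Ym$, and the shortest subpath of $R$ from $r_1$ to a neighbor of $m$. Lemma~\ref{lem:nested}, applied to $J'$ and $\{x,w\}$, shows that $Z_1=\{t_1\}$ and $N_{J'}(w)=\{y_1\}$. Hence $m$ lies in a third gap, and so $R$ is a single vertex $z$. By symmetry, $Z_2=\{t_2\}$.

If $m$ is not adjacent to $y_2$, then the paths $y_1\dd t_1\dd z$, $y_1Ym\dd z$ and $y_1\dd w\dd y_2\dd t_2\dd z$ form a theta. So $m$ is adjacent to $y_2$, and therefore it is the only neighbor of $z$ in $Y$. By symmetry, $m$ is adjacent to $y_1$. This proves (1).

\step{2}{If $R$ is a single vertex $z$ that touches both $X$ and $Y$, then (i) holds.}

Let $J$ be the hole $w\dd x_1\dd Z_1\dd y_1\dd w$. Since $z$ touches $Z_1$ and not $w$, Lemma~\ref{lem:nested} gives the following.
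\begin{itemize}
\item[$(*)$] No connected set $F$ disjoint from $J$, with $z\in F$, satisfies $N(F\sm z)\cap J=\{w\}$.
\end{itemize}

Suppose that $X=\{x\}$, so that $z$ is adjacent to $x$ and $|Y|\geq3$. By $(*)$, $z$ is anticomplete to $(Z_2\sm t_2)\cup\{y_2\}$, and similarly to $(Z_1\sm t_1)\cup\{y_1\}$. Let $m$ be the neighbor of $z$ in $Y$ closest to $y_1$. In the hole $z\dd Z_1\dd y_1Ym\dd z$, the neighbors of $x$ are $z$ and $t_1$, while those of $w$ lie in $y_1Ym$. So $\{x,w\}$ contradicts Lemma~\ref{lem:nested}.

Thus $|X|\geq2$, and likewise $|Y|\geq2$, so $Z_2$ is anticomplete to $J$. Let $F=\{z,x_2\}\cup Z_2$. By $(*)$, $x_2$ is adjacent to $x_1$. If $z$ is not adjacent to $x_1$, then $F$ contradicts Lemma~\ref{lem:nested} for the subpaths $w\dd x_1$ and $Z_1\dd y_1$ of $J$. So $|X|=2$ and $z$ is adjacent to $x_1$. By symmetry, $|Y|=2$ and $z$ is adjacent to $x_2,y_1,y_2$. This proves (2).

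\medskip

It remains to reach a contradiction when $k\geq2$ and $R$ touches both $X$ and $Y$. Call a vertex of $R$ \emph{central} if it touches both $X$ and $Y$. Suppose there is none, and take a minimal subpath of $R$ that touches both. Its interior is anticomplete to $H$. For some $i$, one of its ends has all its neighbors in $H$ inside $X\cup Z_i$, and the other inside $Y\cup Z_{3-i}$. As $X$ is anticomplete to $Y$, this contradicts Lemma~\ref{lem:nested}. So a central vertex exists.

\step{3}{If $r_j$ is central and $j<k$, then $j=k-1$, and $r_{k-1}$ is anticomplete to $\{x_2,y_2\}$. Moreover, $x_2$ has a neighbor $x'$ in $X$, and $r_k$ is adjacent to $x'$, $x_2$ and $y_2$.}

Take the minimal subpath of $H$ that includes $Z_2$ and has both ends adjacent to $r_j$. Its ends lie in $X$ and $Y$, and they are neighbors of $w$ because $R$ touches no third gap. With $r_j$ it forms a hole $H'$. The gaps of $w$ in $H'$ are $\{r_j\}$, $Z_2$, and possibly some gaps in $H$ that $R$ does not touch. So $r_{j+1}\dd\cdots\dd r_k$ is a jump for $(H',w)$ that touches exactly two gaps. By induction, $j=k-1$ and (i) holds for $H'$, $w$ and $r_k$. This proves (3).

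\medskip

By symmetry we may assume that $r_j$ is central for some $j<k$. By (3), $r_k$ is central. Now (3), with the direction of $R$ reversed, shows that $k=2$, that $r_2$ is anticomplete to $\{x_1,y_1\}$, and that $r_1$ is adjacent to $x_1$ and $y_1$. Since $r_2$ is adjacent to $x_2$ and $x'$, the vertex $x_1$ is neither of these, so $x_1$ is anticomplete to $x_2$. Therefore $r_1\dd x_1\dd w$, $r_1\dd y_1\dd w$ and $r_1\dd r_2\dd x_2\dd w$ form a theta, a contradiction.
\end{proof}

\section{Structure of minimal separators}\label{sec:structure}

We first show that a minimal separator is dominated by a path in each of its full components.

\begin{lemma}\label{lem:path}
Let $A$ be a full component of a minimal separator $S$, and let $T\subseteq A$ be a minimal connected set that dominates $S$. Then $T$ is a path. If $|T|\geq2$, then each end of $T$ is the only neighbor in $T$ of some vertex of $S$.
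\end{lemma}

\begin{proof}
Let $B$ be another full component. By minimality, whenever $T\sm t$ is connected, $t$ is the only neighbor in $T$ of some vertex of $S$. If $T$ is not a path, then it has three such vertices $t_1,t_2,t_3$. Choose $c_i\in S$ with $N_T(c_i)=\{t_i\}$. For a path $P\subseteq T\sm t_k$, an \emph{approach from $t_k$} is a path in $T\sm P$ that starts at $t_k$ and whose last vertex, and no other, touches $P$.

\step{1}{Let $\{i,j,k\}=\{1,2,3\}$, and let $P$ be a path from $t_i$ to $t_j$ in $T\sm t_k$. Then $P$ has an end $e$ such that $N(M)\cap P=\{e\}$ for every approach $M$ from $t_k$.}

Let $Q$ be a path from $c_i$ to $c_j$ with interior in $B$, so that $P\cup Q$ is a hole. Let $M'$ be a shortest path in $B\cup\{c_k\}$ from $c_k$ to a vertex with a neighbor in $Q$. Then $M'$ is anticomplete to $P$, and $M$ is anticomplete to $Q$. Apply Lemma~\ref{lem:nested} to $M\cup M'$. The last vertices of $M$ and $M'$ each have one neighbor in the hole, and these neighbors are $t_i,c_i$ or $t_j,c_j$. Which case occurs is decided by $M'$ alone. This proves (1).

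\medskip

By (1), any such $P$ together with an approach forms a path. So, after renumbering, $T$ includes a path $L$ from $t_2$ to $t_3$ with $t_1\in L^*$. Let $R$ be a path from $t_2$ to $t_3$ in $T\sm t_1$.

Suppose $t_1$ is anticomplete to $R$. Following $L$ from $t_1$ in the two directions gives two approaches to $R$. One is anticomplete to $t_3$ and the other to $t_2$, contrary to (1). So $t_1$ touches $R$, and by (1) we may assume that $N_R(t_1)=\{t_2\}$. But now $L\sm\{t_1,t_2\}$ and $R\sm t_2$ are approaches from $t_3$ to the path $t_1\dd t_2$. The first touches $t_1$ and the second touches $t_2$, again contrary to (1).
\end{proof}

Let $P$ be a path with ends $u,v$, where possibly $u=v$, and let $B$ be a component of $G\sm N[P]$. We call $(P,B)$ a \emph{span} with \emph{ends} $u,v$ if either $u=v$, or there are $c,d\in N(B)$ with $N_P(c)=\{u\}$ and $N_P(d)=\{v\}$. In Lemma~\ref{lem:path}, $(T,B)$ is a span for every full component $B\neq A$.

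The next theorem says that a span is nearly determined by its ends. It plays the role of \cite[Lemma 3.4]{ACDTTV}, with two vertices in place of the ten vertices of a frame.

\begin{theorem}\label{thm:span}
If $(P,B)$ and $(P',B')$ are spans with the same ends, then $B$ and $B'$ are equal or anticomplete.
\end{theorem}

\begin{proof}
Let $u,v$ be the ends. If they are equal or adjacent, then $P=P'$ and the claim is clear, so assume they are not. Suppose that $B\neq B'$ and that $B\cup B'$ is connected. By symmetry, we may assume that there is a vertex $w\in B'\cap N(B)$. Then $w$ is anticomplete to $P'$, and in particular to $\{u,v\}$. As $N(B)\subseteq N(P)$, $w$ touches $P^*$.

Let $c,d$ be as in the definition of the span $(P,B)$. Let $Q$ be a path from $c$ to $d$ with interior in $B$, and let $H$ be the hole $P\cup Q$. Then $w$ touches $Q$. Indeed, otherwise a shortest path in $B\cup\{w\}$ from $w$ to a vertex with a neighbor in $Q$ contradicts Lemma~\ref{lem:nested} for the anticomplete subpaths $P^*$ and $Q$.

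Hence $u$ and $v$ lie in different gaps $Z_1,Z_2$ of $w$, and so $P'$ includes a jump for $(H,w)$. By Theorem~\ref{thm:jump}, this jump is a vertex $z$ of $P'\sm\{u,v\}$ that satisfies (i) or (ii).

\step{1}{Outcome (ii) does not hold.}

Suppose it does. Then $P=u\dd m\dd v$ and $Q=c\dd b\dd d$ for some $m$ and some $b\in B$. Moreover, $N_H(w)=\{m,c,d\}$ and $N_H(z)=\{u,v,b\}$. In the hole $m\dd v\dd z\dd b\dd c\dd w\dd m$, the gaps of $u$ are $\{v\}$, $\{b\}$ and $\{w\}$. The connected set $B\cup\{w\}$ is anticomplete to $u$ and meets two of these gaps, so $B$ includes a jump. By Theorem~\ref{thm:jump} this jump is adjacent to $v$. But $B$ is anticomplete to $v$. This proves (1).

\medskip

So (i) holds. Write $H=Z_1\dd x_1\dd x_2\dd Z_2\dd y_2\dd y_1\dd Z_1$, where $w$ and $z$ are both adjacent to $x_1,x_2,y_1,y_2$, and $z$ touches $Z_1$. Choose $c'\in N(B')$ with $N_{P'}(c')=\{u\}$. The connected set $B'\cup\{c'\}$ is anticomplete to $z$. In this set, take a shortest path from $w$ to a vertex with a neighbor in $Z_1$. This path is disjoint from $Z_1\cup\{x_2,y_2\}$. Let $W$ be its shortest final segment that touches both $x_2$ and $y_2$. By symmetry, we may assume that the first vertex of $W$ is the only neighbor of $y_2$ in $W$. Let $M$ be a shortest path in $Z_1$ from a neighbor of the last vertex of $W$ to a neighbor of $z$. Then $J=y_2\dd W\dd M\dd z\dd y_2$ is a hole.

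The vertex $x_2$ touches $z$ and $W$, and it is anticomplete to $y_2$ and $M$. So $y_2$ and $M$ lie in different gaps of $x_2$ in $J$. The connected set $Z_1\cup\{y_1,y_2\}$ is anticomplete to $x_2$ and meets both of these gaps. Hence it includes a jump for $(J,x_2)$, which is a vertex $z'\in Z_1\cup\{y_1\}$.

Outcome (i) of Theorem~\ref{thm:jump} fails for this jump, because $z$ is an isolated vertex of $N_J(x_2)$. So (ii) holds, and $z'$ is adjacent to $y_2$ and not to $z$. The first property forces $z'=y_1$. But $y_1$ is adjacent to $z$, a contradiction.
\end{proof}

\section{Counting minimal separators}\label{sec:count}

Clique separators are handled by a standard decomposition.

\begin{lemma}\label{lem:clique}
Let $S$ be a minimal separator that is a clique, possibly empty, and let $D$ be a full component of $S$. Then $s(G)\leq s(G[S\cup D])+s(G\sm D)+1$.
\end{lemma}

\begin{proof}
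Let $S'\neq S$ be a minimal separator with full components $A,B$. As $S$ is a clique, we may assume that $A\cap S=\emptyset$. Let $G'=G[S\cup D]$ if $A\subseteq D$, and let $G'=G\sm D$ otherwise. Then $A\cup S'\subseteq G'$.

If $B$ is disjoint from $G'$, then $S'\subseteq S$ and one of $A,B$ lies in $D$. That one equals $D$, so $S'=S$, a contradiction. Hence $B$ meets $G'$. Since $S$ is a clique, $B\cap G'$ is connected and dominates $S'$. So $S'$ is a minimal separator of $G'$.
\end{proof}

Fix a linear order on $V(G)$. For a minimal separator $S$, let $B_S$ be the full component whose first vertex comes earliest, and let $A_S$ be another full component. Let $P_S\subseteq A_S$ be a minimal connected set that dominates $S$. By Lemma~\ref{lem:path}, $(P_S,B_S)$ is a span. The \emph{label} of $S$ is the set of ends of $P_S$, which has one or two elements.

\begin{lemma}\label{lem:label}
\begin{enumerate}[(a)]
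\itemsep0em
\item For every minimal separator, some vertex is anticomplete to its label and precedes all vertices of the label.
\item If distinct minimal separators $S,S'$ have the same label, then $B_S$ is anticomplete to $B_{S'}$, and one of $S,S'$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the first vertex of $B_S$.

For (b), the sets $B_S$ and $B_{S'}$ are distinct, so they are anticomplete by Theorem~\ref{thm:span}. We may assume that the first vertex of $B_{S'}$ precedes $B_S$, and hence also precedes $A_S$. Then $B_{S'}$ lies in a component $D$ of $G\sm S$ other than $A_S$ and $B_S$. By Lemma~\ref{lem:basic}(a), $N(D)$ is a clique. We show that $S'\subseteq N(D)$.

If not, there is a vertex $x\in S'\cap D$. The set $P_{S'}\cup\{x\}$ is connected, and the ends of $P_{S'}$ lie in $A_S$. So some interior vertex $y$ of $P_{S'}$ belongs to $N(D)$. Choose $c\in S'$ whose only neighbor in $P_{S'}$ is an end of this path. Then $c$ has neighbors in both $A_S$ and $D$, so $c\in N(D)$. But $c$ and $y$ are distinct and non-adjacent, a contradiction.
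\end{proof}

Put $f(t)=\binom{t+1}{2}$. This is the number of subsets of size one or two of a $t$-element set, and
\[f(t_1+t_2)=f(t_1)+f(t_2)+t_1t_2.\]

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $K$ be a clique of $G$, possibly empty, and put $U=V(G)\sm K$ and $t=|U|$. We prove that $s(G)\leq f(t)$ by induction on $|V(G)|$.

Suppose that some minimal separator $S$ is a clique and has a full component $D\subsetneq U$. Apply the induction hypothesis to $G[S\cup D]$ with the clique $S$, and to $G\sm D$ with the clique $K$. By Lemma~\ref{lem:clique},
\[s(G)\leq f(|D|)+f(t-|D|)+1\leq f(t).\]
So assume that there is no such $S$. Every minimal separator has a full component disjoint from $K$. Therefore at most one minimal separator is a clique, namely $S_0=N(U)$, and in that case its full components are $U$ and $K\sm S_0$.

Order $V(G)$ with $K$ first. If $S_0$ is a minimal separator, then $A_{S_0}=U$ whatever the rest of the order is. In this case choose $P_{S_0}$ now, and place one of its ends, say $u_0$, immediately after $K$.

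By Lemma~\ref{lem:label}(a), all labels are subsets of $U$. By Lemma~\ref{lem:label}(b), they are distinct, unless $S_0$ shares its label with another minimal separator $S$. In that case $B_S$ is anticomplete to $K\sm S_0$, so $B_S\subseteq U$. But $B_S$ has a vertex that precedes $u_0\in A_S$, which is impossible. Hence $s(G)\leq f(t)$.

For sharpness, let $\omega\geq3$ and $t=n-\omega\geq2$. Take a cycle of length $t+2$, and add $\omega-2$ vertices that form a clique with one of its edges $xy$. This graph has only one hole, so it is in $\C$. Its minimal separators include $\{x,y\}$ and the $f(t)-1$ non-adjacent pairs of the cycle.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $n(n-3)/2=f(n-2)-1$. The cycle is in $\C$, and its minimal separators are its $n(n-3)/2$ non-adjacent pairs. Now let $G\in\C$ have $n\geq4$ vertices. If $G$ has no edges, then $s(G)=1$. If $G$ has a triangle, then $s(G)\leq f(n-3)\leq f(n-2)-2$ by Theorem~\ref{thm:omega}. So we may assume that $G$ has clique number two.

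Suppose that some minimal separator $S$ is a clique. Let $G_1,G_2$ be the two graphs in Lemma~\ref{lem:clique}, and let $t_i$ be $|V(G_i)|$ minus the clique number of $G_i$. By Theorem~\ref{thm:omega},
\[s(G)\leq f(t_1+t_2)-t_1t_2+1.\]
If $|S|=2$, then every full component has at least two vertices. So $t_1,t_2\geq2$ and $t_1+t_2=n-2$, which gives $s(G)\leq f(n-2)-3$. If $|S|\leq1$, then $t_1+t_2\leq n-3$, which gives $s(G)\leq f(n-2)-(n-3)$. In both cases the bound holds, and it is strict for $n\geq5$.

So no minimal separator is a clique. Then $G$ is connected and has minimum degree at least two, and labels are distinct by Lemma~\ref{lem:label}(b). Let $v_1$ have maximum degree $\Delta$, and start the order with a path $v_1\dd v_2\dd v_3$. By Lemma~\ref{lem:label}(a), no label contains $v_1$ or $v_2$, and no label equals $\{v_3,y\}$ with $y\in N(v_1)\sm v_2$. Hence $s(G)\leq f(n-2)-(\Delta-1)$. This proves the bound, and equality forces $\Delta=2$, so that $G$ is a cycle.
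\end{proof}

\section{Graphs with no 3-creature or no 4-creature}\label{sec:four}

We no longer assume that $G\in\C$. Let $V=V(G)$ and $n=|V|\geq2$. Several proofs below obtain a creature from the private neighbors of a minimal dominating set, a device taken from \cite{GL1,GJL}.

By a \emph{pair} we mean an ordered pair $(A,B)$ of anticomplete sets. It is \emph{connected} if $A$ and $B$ are connected. A pair $(A',B')$ \emph{covers} $(A,B)$ if $A\subseteq A'$ and $B\subseteq B'$. For $a\in U\subseteq V$ and $b\in W\subseteq V$, let $\M(U,W,a,b)$ be the set of connected pairs $(A,B)$ with $a\in A\subseteq U$ and $b\in B\subseteq W$, ordered by covering.

\begin{lemma}\label{lem:chain}
If $\M(U,W,a,b)$ has more than $n$ maximal members, then there is a $2$-creature $(A,X,Y,B)$ with $a\in A$, $b\in B$, $A\cup X\subseteq U$ and $B\cup Y\subseteq W$.
\end{lemma}

\begin{proof}
A maximal member is determined by its first set. So there are maximal members $(A_1,B_1)$ and $(A_2,B_2)$ such that neither of $A_1,A_2$ includes the other. Let $A$ be the component of $A_1\cap A_2$ containing $a$. For $i=1,2$, choose $x_i\in A_i\cap N(A)$. Then $x_i\notin A_{3-i}$, and by the maximality of $(A_{3-i},B_{3-i})$, $x_i$ touches $B_{3-i}$.

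Let $Q_i$ be a shortest path in $B_{3-i}$ from $b$ to a neighbor $y_i$ of $x_i$. Since $x_i$ is anticomplete to $B_i$, we have $y_i\neq b$, and $x_i$ is anticomplete to $Q_{3-i}$. Put $B=(Q_1\sm y_1)\cup(Q_2\sm y_2)$. Then $(A,\{x_1,x_2\},\{y_1,y_2\},B)$ is the required creature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:creature}(a)]
Let $S$ be a minimal separator with full components $A,B$, and let $T\subseteq A$ be a minimal connected set that dominates $S$. Then $B$ is a component of $G\sm N[T]$, so at most $n^2$ separators arise with $|T|=1$.

Otherwise, choose $x\in T$ with $T\sm x$ connected, and $y\in S$ with $N_T(y)=\{x\}$. Choose $a\in T$ and $b\in B$ so that $a\dd x\dd y\dd b$ is a path. Then $(T\sm x,B)$ belongs to $\M=\M(V\sm N[y],V\sm N[x],a,b)$. Let $(A',B')$ be a maximal member of $\M$ that covers it. Since $B'$ is anticomplete to $T$, it avoids $S$, and so $B'=B$.

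A $2$-creature as in Lemma~\ref{lem:chain} would form a $3$-creature with the edge $xy$. Hence $\M$ has at most $n$ maximal members, and $s(G)\leq n^2+n(n-1)(n-2)(n-3)\cdot n\leq n^5$.
\end{proof}

For the rest of this section, $G$ has no $4$-creature. A set of pairs is \emph{cheap} if there is a list of at most $n^c$ pairs that between them cover all its members, where $c$ is an absolute constant. To say that the pairs of some form are cheap means that the set of all such pairs in $G$ is cheap. Within a proof, a single pair is called cheap if it lies in one of the boundedly many cheap sets constructed so far; these sets depend only on $G$. Cheapness is preserved by shrinking the two sides of a pair, and by exchanging them. Our goal is to show that all connected pairs are cheap.

\begin{lemma}\label{lem:ops}
Let $\Pp$ be a cheap set of pairs and let $r$ be a constant. The following are cheap:
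\begin{enumerate}[(a)]
\itemsep0em
\item the pairs $(A,B)$ with $|A|\leq r$;
\item the pairs $(A_1\cup A_2,B)$ with $(A_1,B),(A_2,B)\in\Pp$;
\item the connected pairs $(A,B)$ for which there is a set $A'$ that dominates $N(A)\cap N(B)$ and satisfies $(A',B)\in\Pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $(A,V\sm N[A])$. For (b), if $(U_i,W_i)$ covers $(A_i,B)$, use $(U_1\cup U_2,W_1\cap W_2)$.

For (c), let $(U,W)$ be a pair on the list for $\Pp$ that covers $(A',B)$. Then $W$ is disjoint from $N(A)\cap N(B)$. Put $X=N(A)\sm N(B)$, and let $D$ be the component of $W\sm N[A\cup X]$ that includes $B$. Let $y\in N(D)\cap W$. Then $y\notin A\cup X$, and so $y\notin N(A)$. Hence $y$ has a neighbor in $X$.

Let $Z\subseteq X$ be a minimal set that dominates $N(D)\cap W$. Each $z\in Z$ is the only neighbor in $Z$ of some vertex of $N(D)\cap W$. These vertices form a $|Z|$-creature with $A$, $Z$ and $D$, so $|Z|\leq3$. Now $D$ is a component of $W\sm N[Z]$, so there are $n^{O(1)}$ possibilities for $D$. The pair $(V\sm N[D],D)$ covers $(A,B)$.
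\end{proof}

\begin{lemma}\label{lem:tree}
Let $(T,B)$ be a connected pair and let $\Omega\subseteq N(T)\cap N(B)$. Fix a rooted spanning tree of $T$, and let $T'$ be a minimal subtree that contains the root and dominates $\Omega$. Then $T'$ has at most three leaves other than the root, and each of them is the only neighbor in $T'$ of some vertex of $\Omega$.
\end{lemma}

\begin{proof}
The second assertion follows from minimality. Four such leaves would form a $4$-creature with their private neighbors in $\Omega$, the rest of $T'$, and $B$.
\end{proof}

The next lemma splits both sides of a pair in two. It says that if the two mixed parts are cheap, then so is one of the other two.

\begin{lemma}\label{lem:split}
For every cheap set $\Pp$ there is a cheap set $\Pp'$ with the following property. Let $P_1,P_2,Q_1,Q_2$ be connected sets such that $P_1\cup P_2$ is anticomplete to $Q_1\cup Q_2$, $P_1$ meets $P_2$, and $Q_1$ meets $Q_2$. If $(P_1,Q_2)$ and $(P_2,Q_1)$ are in $\Pp$, then $(P_1,Q_1)$ or $(P_2,Q_2)$ is in $\Pp'$.
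\end{lemma}

\begin{proof}
Let $a\in P_1\cap P_2$ and $b\in Q_1\cap Q_2$. Take pairs $(U_1,W_2)$ and $(U_2,W_1)$ on the list for $\Pp$ that cover $(P_1,Q_2)$ and $(P_2,Q_1)$. Then $(P_i,Q_i)$ belongs to $\M_i=\M(U_i,W_i,a,b)$. There are $n^{O(1)}$ possibilities for $\M_i$. Let $\Pp'$ be the union of those possibilities that have at most $n$ maximal members; this is a cheap set.

Suppose that both $\M_1$ and $\M_2$ have more than $n$ maximal members, and let $(A_i,X_i,Y_i,B_i)$ be the $2$-creatures given by Lemma~\ref{lem:chain}. Then $A_i\cup X_i$ is anticomplete to $B_{3-i}\cup Y_{3-i}$. Each vertex of $X_i$ has a neighbor in $W_i$, so $X_i$ avoids $U_{3-i}$. Likewise $Y_i$ avoids $W_{3-i}$. Hence $(A_1\cup A_2,X_1\cup X_2,Y_1\cup Y_2,B_1\cup B_2)$ is a $4$-creature, a contradiction.
\end{proof}

The \emph{core} of a path $g_1\dd\cdots\dd g_r$ with $r\geq5$ is $g_3\dd\cdots\dd g_{r-2}$.

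\begin{lemma}\label{lem:wheel}
Let $H$ be a hole, let $w$ be a vertex that touches $H$, and let $Z=g_1\dd\cdots\dd g_r$ be a gap of $w$ with $r\geq5$. Let $R$ be a connected set that includes the core of $Z$ and is anticomplete to $(H\sm Z)\cup\{w,g_1,g_r\}$. The pairs $(H\sm Z,R)$ of this form are cheap.
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices of the path $H\sm Z$ whose distance in $H$ from $N_H(w)$ is at most two. We claim that $D\cup\{w,g_1,g_r\}$ dominates $N(H\sm Z)\cap N(R)$.

Suppose that a vertex $z$ of the latter set is not dominated. Then $z\notin H\cup\{w\}$, and $z$ touches the core $R'$ of another gap $h_1\dd\cdots\dd h_q$ with $q\geq5$. But then
\[\big(N_H(w)\cup\{w\},\ \{g_1,g_r,h_1,h_q\},\ \{g_2,g_{r-1},h_2,h_{q-1}\},\ R\cup R'\cup\{z\}\big)\]
is a $4$-creature. This proves the claim.

The set $D\cup\{w\}$ is anticomplete to $R$ and has a spanning tree of depth at most three rooted at $w$. By Lemma~\ref{lem:tree}, some ten or fewer of its vertices dominate every vertex of $N(R)$ that it dominates. So $N(H\sm Z)\cap N(R)$ is dominated by a set of at most twelve vertices that is anticomplete to $R$. Now apply Lemma~\ref{lem:ops}(a) and (c).
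\end{proof}

For a path $P=p_1\dd\cdots\dd p_m$, write $P_{\leq i}$ for $p_1\dd\cdots\dd p_i$ and $P_{\geq i}$ for $p_i\dd\cdots\dd p_m$. These are empty when $i<1$ and when $i>m$, respectively.

\begin{lemma}\label{lem:hole}
The pairs $(P,Q)$ in which $P$ and $Q$ are subpaths of the same hole are cheap.
\end{lemma}

\begin{proof}
After extending $P$ and $Q$, we may write the hole as $H=c\dd p_1\dd\cdots\dd p_m\dd d\dd q_\ell\dd\cdots\dd q_1\dd c$, where $P=p_1\dd\cdots\dd p_m$ and $Q=q_1\dd\cdots\dd q_\ell$. By Lemma~\ref{lem:ops}(a) and (b), we may assume that $m,\ell\geq4$, and it is enough to show that $(P,Q')$ is cheap, where $Q'=Q_{\leq\ell-3}$.

Let $E=\{p_1,p_{m-1},p_m,d,q_\ell,q_{\ell-1}\}$, which is anticomplete to $Q'$. A \emph{rung} is a vertex of $N(P)\cap N(Q')$ with no neighbor in $E$. No rung lies in $H$.

Let $w$ be a rung, and let $i$ and $j$ be maximum such that $w$ is adjacent to $p_i$ and $q_j$. The gap $Z$ of $w$ that contains $d$ has at least five vertices. Its core includes $P_{\geq i+3}\cup Q_{\geq j+3}$, and $H\sm Z$ includes $P_{\leq i}\cup Q_{\leq j}$. By Lemma~\ref{lem:wheel} and Lemma~\ref{lem:ops}(a) and (b), both $(P_{\leq i},Q_{\geq j})$ and $(P_{\geq i},Q_{\leq j})$ are cheap. By Lemma~\ref{lem:split}, so is one of $(P_{\leq i},Q_{\leq j})$ and $(P_{\geq i},Q_{\geq j})$. Using Lemma~\ref{lem:ops}(b) once more, we obtain a cheap set $\Pp$, depending only on $G$, with the following property.
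\begin{itemize}
\item[$(*)$] Every rung has a neighbor $p_i$ such that $(P_{\leq i},Q)\in\Pp$ or $(P_{\geq i},Q)\in\Pp$.
\end{itemize}

Let $i^-$ be the largest $i\in\{1,\dots,m\}$ with $(P_{\leq i},Q)\in\Pp$, or $0$ if there is none. Let $i^+$ be the smallest $i\in\{1,\dots,m\}$ with $(P_{\geq i},Q)\in\Pp$, or $m+1$ if there is none. By $(*)$, the set $A'=E\cup P_{\leq i^-}\cup P_{\geq i^+}$ dominates $N(P)\cap N(Q')$. The pair $(A',Q')$ is cheap by Lemma~\ref{lem:ops}(a) and (b), and so $(P,Q')$ is cheap by Lemma~\ref{lem:ops}(c).
\end{proof}

\begin{lemma}\label{lem:pathpair}
The connected pairs $(P,B)$ in which $P$ is a path are cheap.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ops}(c), we may replace $P$ by a minimal subpath $p_1\dd\cdots\dd p_m$ that dominates $N(P)\cap N(B)$. By Lemma~\ref{lem:ops}(a) and (b), we may assume that $m\geq7$, and it is enough to show that $(P',B)$ is cheap, where $P'=p_4\dd\cdots\dd p_{m-3}$.

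By minimality, there are $c,d\in N(B)$ with $N_P(c)=\{p_1\}$ and $N_P(d)=\{p_m\}$. Let $Q$ be a path from $c$ to $d$ with interior in $B$, and let $H$ be the hole $P\cup Q$. Put $E=\{p_1,p_2,p_{m-1},p_m\}$. By Lemmas~\ref{lem:hole} and~\ref{lem:ops}, the pair $(P',E\cup Q)$ is cheap. Let $\Omega$ be the set of vertices of $N(P')\cap N(B)$ with no neighbor in $E\cup Q$.

The set $B\cup Q$ is connected and anticomplete to $P'$. Take a spanning tree of it, rooted at $c$, that includes the edges of $Q$ and joins every other vertex to $Q$ by a shortest path. By Lemma~\ref{lem:tree}, $\Omega$ is dominated by the union of at most three paths $M=u_1\dd\cdots\dd u_r$ in $B\sm Q$, each with two properties: $u_1$ is the only vertex of $M$ that touches $Q$, and $N_M(w)=\{u_r\}$ for some $w\in\Omega$.

\step{1}{For each such path $M$, the pair $(P,M)$ is cheap.}

Let $i$ be minimum and $j$ maximum such that $w$ is adjacent to $p_i$ and $p_j$. Then $3\leq i\leq j\leq m-2$. Let $q$ be the neighbor of $u_1$ in $Q$ closest to $c$. Then $w\dd p_iPp_1\dd cQq\dd M\dd w$ is a hole, so $(P_{\leq i},M)$ is cheap by Lemma~\ref{lem:hole}. By symmetry, so is $(P_{\geq j},M)$.

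Let $Z=H\sm p_iPp_j$. This is a gap of $w$ in $H$, and its core includes $Q$. Apply Lemma~\ref{lem:wheel}, taking for $R$ the union of this core and $M\sm u_r$. It shows that $(p_iPp_j,M\sm u_r)$ is cheap. By Lemma~\ref{lem:ops}(a) and (b), this proves (1).

\medskip

Let $B'$ be the union of $E$, $Q$ and the paths $M$. Then $(P',B')$ is cheap, and $B'$ dominates $N(P')\cap N(B)$. Lemma~\ref{lem:ops}(c), with the sides exchanged, shows that $(P',B)$ is cheap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:creature}(b)]
Let $(A,B)$ be a connected pair. Apply Lemma~\ref{lem:tree} to a breadth-first spanning tree of $A$. It shows that $N(A)\cap N(B)$ is dominated by at most three paths in $A$. By Lemmas~\ref{lem:pathpair} and~\ref{lem:ops}, all connected pairs are therefore cheap.

Now let $S$ be a minimal separator with full components $A,B$, and let $(U,W)$ be a pair on the resulting list that covers $(A,B)$. Then $W$ avoids $S$, so $B$ is a component of $W$. Hence there are $n^{O(1)}$ possibilities for $B$, and so for $S=N(B)$.
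\end{proof}

\section{Graphs with no 5-creature}\label{sec:five}

The following construction is in the spirit of the twisted ladders of \cite{GL1}.

\begin{proof}[Proof of Theorem~\ref{thm:creature}(c)]
Take disjoint \emph{layers} $L_1,\dots,L_m$, where $L_i$ is the hole $p_i\dd p_i'\dd q_i\dd q_i'\dd p_i$. For $i<m$, add all edges between $\{p_i,p_i'\}$ and $\{p_{i+1},p_{i+1}'\}$, and all edges between $\{q_i,q_i'\}$ and $\{q_{i+1},q_{i+1}'\}$.

From each layer, select either $\{p_i,q_i\}$ or $\{p_i',q_i'\}$. The selected vertices form two anticomplete paths, and every other vertex touches both. This gives $2^m$ minimal separators.

Let $(A,X,Y,B)$ be a $k$-creature in this graph, and call the edges $x_iy_i$ its \emph{legs}. The indices of the layers met by $A$ form an interval, and the same holds for $B$. We show that $k\leq4$.

Suppose first that the two intervals intersect, in $[g,h]$ say. In a layer that meets both $A$ and $B$, one vertex is in $A$, the opposite vertex is in $B$, and the other two are adjacent to both. So no leg meets such a layer, and every leg lies entirely before $L_g$ or entirely after $L_h$. One of $A,B$, say $B$, meets no layer after $L_h$. Every vertex of $Y$ after $L_h$ is then adjacent to the unique vertex of $B\cap L_h$, so at most two legs lie after $L_h$. Similarly, at most two lie before $L_g$.

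So we may assume that $L_h$ is the last layer met by $A$, and that $B$ meets only later layers. If $B$ avoids $L_{h+1}$, then every leg meets $L_{h+1}$, and so $k\leq4$. Otherwise, $L_h$ contains at most one vertex of $Y$, and $L_{h+1}$ contains at most one vertex of $X$. Each remaining leg has $x_i\in L_h$ and $y_i\in L_{h+1}$. The edges between these two layers form two complete bipartite graphs, and each of them contains at most one such leg. Again $k\leq4$.
\end{proof}

A $(k+1)$-creature contains a $k$-creature, so parts (b) and (c) together give the first assertion of Theorem~\ref{thm:creature}.

\end{document}
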